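\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\CA}{\mathcal C\mathcal A_{\mathcal H}}
\newcommand{\rd}{\mathbb R\deg}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Area}{Area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary count for contours of amoebas]
{On an elementary way to count the points of the contour of an amoeba on a line}
\author{Claude}
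\date{Autonomous unpublished manuscript}

\keywords{amoeba, contour, $\bR$-degree, B\'ezout's inequality}
\subjclass[2020]{Primary 14P15; Secondary 14T20, 32A60}

\begin{abstract}
Lang, Shapiro and Shustin bounded the number of points in which a transversal line can meet the contour of the amoeba of a hypersurface of degree $d$ in $(\bC^\star)^n$. By a different argument they obtained a better bound for curves. We derive both bounds, with smaller constants, from one short counting lemma. The tools are B\'ezout's inequality and Sard's theorem, and the hypersurface may have arbitrary singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The amoeba of an algebraic hypersurface $\cH\subset(\bC^\star)^n$, a notion that goes back to \cite{GKZ}, is its image under the map
\[
\Log(z_1,\dots,z_n)=(\log|z_1|,\dots,\log|z_n|).
\]
The critical values of $\Log|_\cH$ form the \emph{contour} $\CA$. The contour is usually not algebraic, and Lang, Shapiro and Shustin \cite{LSS} proposed the following substitute for its degree.

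\begin{definition}{\rm
The \emph{$\bR$-degree} $\rd(\CA)$ is the least upper bound of the numbers $\#(L\cap\CA)$, where $L$ runs over the lines in $\bR^n$ transversal to $\CA$.}
\end{definition}

We need only two consequences of transversality: every point of $L\cap\CA$ is isolated in this set, and every such point survives a small translation of $L$. Singular points of $\cH$ count as critical, as they do in the equations used in \cite{LSS}. The opposite convention leads to the same bounds, see Section~\ref{sec:final}.

Let $\cH$ be defined by a polynomial $P$ of degree $d\ge1$, and let $n\ge2$, the case $n=1$ being trivial. The main result of \cite{LSS} is the inequality
\begin{equation}\label{eq:LSS1}
\rd(\CA)\le 2^{2n+(n-1)(n-2)/2}\,d^{n+1}\big(4dn+2(n-1)^2-1\big)^{n-1},
\end{equation}
together with its refinement for $n=2$,
\begin{equation}\label{eq:LSS2}
\rd(\CA)\le 4d^3(4d-2)+\#(\pa\Delta\cap\bZ^2)-\Area(\Delta),
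\end{equation}
see \cite[Propositions 6 and 7]{LSS}. Here $\Delta$ is the Newton polygon of $P$, and $\Area$ is twice the Euclidean area. We prove the following stronger statements.

\begin{proposition}\label{prop:general}
For every line $L\subset\bR^n$, the number of isolated points of $L\cap\CA$ is at most
\[
2^{2n+(n-1)(n-2)/2}\,d^{n+1}\big((n+2)d+n+1\big)^{n-1}.
\]
In particular, this number bounds $\rd(\CA)$.
\end{proposition}

\begin{proposition}\label{prop:curve}
If $n=2$, then almost every translate of a given line meets $\CA$ in at most $4d^4+6d^3$ points. In particular, $\rd(\CA)\le4d^4+6d^3$.
\end{proposition}

\begin{corollary}\label{cor:LSS}
Inequality \eqref{eq:LSS1} holds for every hypersurface, and inequality \eqref{eq:LSS2} holds for every curve.
\end{corollary}

In \cite{LSS}, inequality \eqref{eq:LSS1} is obtained by presenting $\Log^{-1}(L)$ as a simple Pfaffian submanifold and quoting Khovanskii's bound for such submanifolds \cite[\S3.12]{Kh}. (A complete modern proof of his bound for Pfaffian functions is the subject of \cite{LN}.) The proof of \eqref{eq:LSS2} reduces to generic curves by a theorem of \cite{La}, sweeps the contour with parallel lines, and bounds the number of cusps through a determinantal system.

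Nisse has since carried the Pfaffian argument over to complete intersections \cite{Ni3}, proposed sparse estimates \cite{Ni2}, and halved the leading coefficient of the cusp bound \cite{Ni4}. The much smaller bound $d(2d-1)^{n-1}$ stated in \cite{Ni1} cannot hold in that form. For $P=1+z_1+z_2$ it equals $1$, whereas the line $x_2=-\log2$ crosses the contour transversally at $x_1=\log\frac12$ and at $x_1=\log\frac32$.

Our proof needs no Pfaffian manifolds, no cusps and no genericity of $P$. After homogenizing $P$, the contour is described by $n+2$ real equations of degree $d$ on a family of compact tori. In logarithmic coordinates, $\Log^{-1}(L)$ is flat and differentiation does not raise degrees, so a short induction reduces the count of non-degenerate solutions to B\'ezout's inequality. Degenerate solutions, which Khovanskii's bound does not count, are handled by minimizing a sum of squares over each torus.

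Several ingredients are borrowed. The description of the critical points is Mikhalkin's \cite[Lemma 3]{Mi00}. A formulation with an auxiliary multiplier, whose role is played below by the homogenizing variable, appears in \cite{Ni3}, and the fact that logarithmic derivatives preserve supports is stressed in \cite{Ni1}. The idea of Lemma~\ref{lem:count}, trading transcendental equations for Jacobians one at a time, is Khovanskii's \cite{Kh}; see \cite{BS} for a version with logarithms. We prove from scratch the case we need. Passing to a small level of a sum of squares is a device of Milnor \cite{Mil}.

All proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:final} treats the other convention on singular points and raises two questions.

\section{Proofs}\label{sec:proofs}

We use two standard facts. \emph{B\'ezout's inequality} says that $k$ real polynomials in $k$ variables, of degrees at most $d_1,\dots,d_k$, have at most $d_1\cdots d_k$ non-degenerate common zeros \cite[\S11.5]{BCR}. A zero is \emph{non-degenerate} if the differential is invertible there. \emph{Sard's theorem} says that almost every value of a smooth map is regular. In its parametric form, it says that if $(z,a)\mapsto\Psi(z,a)\in\bR^k$ is a submersion, then $0$ is a regular value of $\Psi(\cdot,a)$ for almost every $a$ \cite[Ch.~2, \S3]{GP}.

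We work on the manifold
\[
X=\{(z_0,\dots,z_n)\in(\bC^\star)^{n+1}:\ |z_0|=1\}.
\]
Writing $z_j=e^{x_j+i\theta_j}$ with $x_0=0$, we identify $X$ with $\bR^n\times(\bR/2\pi\bZ)^{n+1}$. For $A\subset\bR^n$, let $X_A$ be the part of $X$ where $x=(x_1,\dots,x_n)$ lies in $A$. In particular, $X_x$ is a compact torus for each point $x$. A \emph{real polynomial} is a real-valued polynomial in $z_0,\bar z_0,\dots,z_n,\bar z_n$.

\begin{remark}\label{rem:degree}{\rm
The derivations $\pa/\pa x_j$ and $\pa/\pa\theta_j$ multiply each monomial in $z,\bar z$ by a constant. Hence a vector field that is constant in the coordinates $(x,\theta)$ takes real polynomials to real polynomials and does not raise the degree.}
\end{remark}

The bounds in Propositions~\ref{prop:general} and~\ref{prop:curve} increase with $d$, so we may assume that $P$ is square-free. Put $P_j=z_j\,\pa P/\pa z_j$. Let $Q,Q_1,\dots,Q_n$ be the homogenizations of $P,P_1,\dots,P_n$ to degree $d$ by means of $z_0$, so that
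\begin{equation}\label{eq:hom}
Q(\lambda,\lambda p)=\lambda^dP(p),\qquad Q_j(\lambda,\lambda p)=\lambda^dP_j(p)
\end{equation}
for $\lambda\in\bC^\star$ and $p\in(\bC^\star)^n$. Consider the $n+2$ real polynomials
\[
\Phi=(\Re Q,\ \Im Q,\ \Im Q_1,\dots,\Im Q_n).
\]
The group $\mu$ of $2d$-th roots of unity acts freely on every torus $X_x$ by scalar multiplication, and $\Phi(\zeta z)=\pm\Phi(z)$ for $\zeta\in\mu$.

\begin{lemma}\label{lem:contour}
A point $x$ belongs to $\CA$ if and only if $\Phi$ has a zero on $X_x$.
\end{lemma}

\begin{proof}
In the coordinates $w_j=\log z_j$, the tangent space at a smooth point $p\in\cH$ is $T=\{\sum P_j(p)w_j=0\}$, and $\Log$ is the map $w\mapsto\Re w$. Thus $p$ is critical if and only if $\Re\sum v_jw_j$ vanishes on $T$ for some non-zero $v\in\bR^n$. Since $iT=T$, this means that $\sum v_jw_j$ vanishes on $T$, that is, $(P_1(p),\dots,P_n(p))$ is a complex multiple of a real vector. The last condition also holds at singular points, where the vector is zero. The torus $X_x$ consists of the points $(\lambda,\lambda p)$ with $|\lambda|=1$ and $\Log p=x$, so the claim follows from \eqref{eq:hom}.
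\end{proof}

Both propositions rest on the next lemma.

\begin{lemma}\label{lem:count}
Let $A\subset\bR^n$ be an affine subspace of codimension $q$, and let $m=\dim X_A=2n+1-q$. Let $F=(F_1,\dots,F_m)$ be real polynomials of degrees at most $d_1,\dots,d_m$, and put $\sigma=d_1+\dots+d_m+2n+2$. Then $F|_{X_A}$ has at most
\[
2^{1+q(q-1)/2}\,d_1\cdots d_m\,\sigma^q
\]
non-degenerate zeros.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=0$, apply B\'ezout's inequality in $\bR^{2n+2}$ to the system $F=0$, $|z_0|^2=1$.

Let $q\ge1$, and fix $N$ non-degenerate zeros. Write $A=\{x\in B: h(x)=0\}$, where $B$ is an affine subspace of codimension $q-1$ and $h$ is an affine function. Let $J$ be the Jacobian determinant of $F$ with respect to a basis of the constant vector fields tangent to $X_A$. It does not vanish at our $N$ zeros. Choose $R$ so large that
\[
\beta=|z_1\cdots z_n|^2\big(R-|z_1|^2-\dots-|z_n|^2\big)-1
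\]
is positive at all of them. The set $X\cap\{\beta\ge0\}$ is compact, since $R^{-n}\le|z_j|^2\le R$ on it for $1\le j\le n$. By Remark~\ref{rem:degree}, the real polynomial $f=J\beta$ has degree at most $\sigma$.

By the implicit function theorem,
\[
\Gamma=X_B\cap\{F=0,\ J\ne0,\ \beta>0\}
\]
is a smooth curve, cut out transversally by $F$, on which $h$ is everywhere a local coordinate. So its components are open arcs on which $h$ is strictly monotone, and our $N$ zeros lie on $N$ different arcs. For every $\eps>0$, the set
\[
\Gamma\cap\{|f|\ge\eps\}=X_B\cap\{F=0,\ |f|\ge\eps,\ \beta\ge0\}
\]
is compact. Hence $|f|$, which is positive on $\Gamma$, tends to $0$ at both ends of each arc. For small $\eps>0$ it therefore takes the value $\eps$ at least twice on each of our $N$ arcs.

By Sard's theorem, we can choose such an $\eps$ for which $\pm\eps$ are regular values of $f|_\Gamma$. Then one of the two systems $(F,f-\eps)$ and $(F,f+\eps)$ has at least $N$ non-degenerate zeros on $X_B$. Adding an equation of degree at most $\sigma$ replaces $\sigma$ by $2\sigma$, so the induction hypothesis gives
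\[
N\le2^{1+(q-1)(q-2)/2}\,d_1\cdots d_m\,\sigma\,(2\sigma)^{q-1}
=2^{1+q(q-1)/2}\,d_1\cdots d_m\,\sigma^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Take $N$ isolated points $a_1,\dots,a_N$ of $L\cap\CA$. Choose disjoint segments $[a_k^-,a_k^+]\subset L$ around them with endpoints outside $\CA$. Put $G=\|\Phi\|^2$, and for $c\in\bC^{n+1}$ put
\[
G_c=G+\Re\sum_{j=0}^nc_jz_j^{2d},\qquad g_c(x)=\min_{X_x}G_c.
\]
The real polynomial $G_c$ is $\mu$-invariant of degree at most $2d$, and $g_c(x)$ is continuous in $(c,x)$. By Lemma~\ref{lem:contour}, the inequalities
\begin{equation}\label{eq:cross}
g_c(a_k)<\eps<g_c(a_k^\pm),\qquad k=1,\dots,N,
\end{equation}
hold for $c=0$ and small $\eps>0$. So they hold on a non-empty open set of parameters $(c,\eps)$.

For such parameters, $g_c$ takes the value $\eps$ at $2N$ or more points $x\in L$. For each of these points, $G_c$ attains its minimum on $X_x$ along a whole $\mu$-orbit. This gives at least $4dN$ zeros on $X_L$ of the map
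\[
\Psi=\Big(G_c-\eps,\ \frac{\pa G_c}{\pa\theta_0},\dots,\frac{\pa G_c}{\pa\theta_n}\Big).
\]
We have $\pa G_c/\pa\theta_j=\pa G/\pa\theta_j-2d\Im(c_jz_j^{2d})$ and $z_j\ne0$. Hence the differential of $\Psi$ with respect to $(c,\eps)$ is everywhere surjective. By the parametric Sard theorem, we can choose $(c,\eps)$ satisfying \eqref{eq:cross} so that all zeros of $\Psi$ on $X_L$ are non-degenerate. Lemma~\ref{lem:count}, with $q=n-1$ and $n+2$ polynomials of degree at most $2d$, now gives
\[
4dN\le2^{1+(n-1)(n-2)/2}\,(2d)^{n+2}\big(2d(n+2)+2n+2\big)^{n-1}.
\]
Dividing by $4d$ yields the stated bound.
\end{proof}

For curves, Lemma~\ref{lem:count} can be applied to $\Phi$ itself.

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Up to finitely many points, $\CA$ is the union of the contours of the irreducible components of $\cH$. Since $4d^4+6d^3$ is superadditive in $d$, we may assume that $P$ is irreducible. Consider the logarithmic Gauss map $\gamma=[P_1:P_2]$ on the smooth part of $\cH$, which is connected. If $\gamma$ is a non-real constant, then $\CA$ is finite. If it is a real constant $[v_1:v_2]$, then $v_1x_1+v_2x_2$ is constant on $\cH$, and $\CA$ lies in a line. In both cases the claim is clear.

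Otherwise, the singular points of $\cH$ and the critical points of $\gamma$ form a finite set $E$. Let $z=(\lambda,\lambda p)\in X$ be a zero of $\Phi$ with $p\notin E$, and suppose for definiteness that $P_2(p)\ne0$. Near $z$, the equation $Q=0$ cuts out a smooth complex surface transversally. On this surface, the functions $Q_1/Q_2=\gamma(p)$ and $Q_2=\lambda^dP_2(p)$ are local coordinates. So $(Q,Q_1,Q_2)$ is a local biholomorphism at $z$, and $\Phi:\bC^3\to\bR^4$ is a submersion there. By homogeneity, the differential of $\Phi$ at $z$ kills the radial vector, which is transversal to $X$. Hence $\Phi|_X$ is also a submersion at $z$.

Thus, over the complement of $\Log(E)$, the zeros of $\Phi|_X$ form a transversally cut out smooth curve $Z$. Write the translates of the given line as $L=\{h=t\}$, with $h$ linear. For almost every $t$, the line $L$ misses $\Log(E)$ and $t$ is a regular value of $h|_Z$. All zeros of $\Phi$ on $X_L$ are then non-degenerate. By Lemma~\ref{lem:contour}, each point of $L\cap\CA$ carries a whole $\mu$-orbit of them. Lemma~\ref{lem:count}, with $q=1$ and four polynomials of degree at most $d$, gives
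\[
2d\cdot\#(L\cap\CA)\le2d^4(4d+6).
\]
The bound on $\rd(\CA)$ follows because transversal intersection points survive small translations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LSS}]
Proposition~\ref{prop:general} implies \eqref{eq:LSS1}, because
\[
4dn+2(n-1)^2-1-\big((n+2)d+n+1\big)=(3n-2)(d-1)+2(n-2)+2(n-1)^2>0.
\]
Now let $n=2$. If $\Delta$ is a point, then $\cH$ is empty. If $\Delta$ is two-dimensional, it has at most $(d-1)(d-2)/2$ interior lattice points, and Pick's formula gives
\[
\#(\pa\Delta\cap\bZ^2)-\Area(\Delta)\ge3d-d^2.
\]
This also holds for a segment, where the left side is at least $2$. So the right side of \eqref{eq:LSS2} exceeds $4d^4+6d^3$ by at least
\[
12d^4-14d^3-d^2+3d=d(d-1)(12d^2-2d-3)\ge0.\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

\noindent{\bf 1.}
Some authors define the contour using only the smooth points of $\cH$. Proposition~\ref{prop:curve} passes to this smaller set at once. Proposition~\ref{prop:general} holds for it too, by the following change in the proof.

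Put $S=|Q_1|^2+\dots+|Q_n|^2$. The smaller contour consists of the points $x$ for which $G$ has a zero on $X_x\cap\{S>0\}$. Choose $a_k$ and $a_k^\pm$ as before, now for this set, and take $s>0$ such that every $X_{a_k}$ contains a zero of $G$ with $S>s$. For $\delta>0$, the real polynomial $G+\delta(s-S)$ takes a negative value on each $X_{a_k}$. For small $\delta$ it is positive on each $X_{a_k^\pm}$: this is obvious where $S<s$, and $G$ has no zeros on the compact part where $S\ge s$. This polynomial is $\mu$-invariant of degree at most $2d$, and it satisfies \eqref{eq:cross} with $c=0$ and $\eps=0$. The rest of the proof applies with it in place of $G$.

\smallskip
\noindent{\bf 2.}
Whenever all zeros of $\Phi$ on $X_L$ are non-degenerate, Lemmas~\ref{lem:contour} and~\ref{lem:count} give directly
\[
\#(L\cap\CA)\le2^{(n-1)(n-2)/2}\,d^{n+1}\big((n+2)d+2n+2\big)^{n-1}.
\]
For $n\ge3$, degenerate zeros cannot always be avoided by moving $L$. For instance, if $P$ does not involve $z_n$, no zero is isolated. Does this smaller number nevertheless bound $\rd(\CA)$ for every hypersurface?

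\smallskip
\noindent{\bf 3.}
For fixed $n$, our bounds grow like $d^{2n}$, as do \eqref{eq:LSS1} and \eqref{eq:LSS2}. Is this the true order of growth? The question was raised in \cite{LSS}, and the present method does not answer it.

\end{document}
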